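\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\ee}{\mathbf 1}
\newcommand{\uu}{\mathbf u}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\title[Critical theory for a system of qDNLS]{Critical well-posedness and scattering for a system of quadratic derivative nonlinear Schr\"odinger equations: the full range of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Colin--Colin system of quadratic derivative nonlinear Schr\"odinger equations on $\R^d$, $d\ge2$. We determine all dispersion coefficients for which small data in the scaling critical Sobolev space give global scattering solutions with Lipschitz dependence. The main new case is the resonant one in three dimensions, where only subcritical local well-posedness was known. Its proof combines a trilinear restriction estimate, uniform as one curvature degenerates, with a lossless summation over the angles near collinear resonances. For all remaining coefficients we show that the flow is not uniformly continuous.
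\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{sys}
\begin{cases}
(i\p_t+\alpha\Delta)u=-(\nabla\cdot w)v,\\
(i\p_t+\beta\Delta)v=-(\nabla\cdot\overline w)u,\\
(i\p_t+\gamma\Delta)w=\nabla(u\cdot\overline v),\\
(u,v,w)|_{t=0}=\uu_0,
\end{cases}
\end{equation}
for $\uu=(u,v,w)$, where $u,v,w:[0,\infty)\times\R^d\to\C^d$ and $\alpha,\beta,\gamma\in\R\setminus\{0\}$. Colin and Colin \cite{CC} derived it to describe laser-plasma interaction. The symmetry $\uu\mapsto\lambda\uu(\lambda^2t,\lambda x)$ preserves the $\dot H^{s_c}$ norm, where $s_c=d/2-1$. The resonances are governed by
\[
\theta:=\alpha\beta\gamma\Big(\frac1\alpha-\frac1\beta-\frac1\gamma\Big)
\]
and by the vanishing of $\alpha-\beta$, $\alpha-\gamma$ and $\beta+\gamma$. If one of these three numbers is zero, then $\theta<0$.

We begin with the known results for \eqref{sys}. Hirayama \cite{H} proved small data global well-posedness and scattering in $\dot H^{s_c}$ in two cases:
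\[
d=2,3\text{ and }\theta>0;\qquad d\ge4\text{ and }(\alpha-\beta)(\alpha-\gamma)(\beta+\gamma)\ne0 .
\]
He also showed that the flow map is not $C^2$ in $H^s$ under any of the conditions
\begin{equation}\label{bad}
\text{(a) }(\alpha-\gamma)(\beta+\gamma)=0,\qquad \text{(b) }\theta=0,\ s<1,\qquad \text{(c) }\theta<0,\ s<\tfrac12 .
\end{equation}
For $\theta<0$ and $(\alpha-\beta)(\alpha-\gamma)(\beta+\gamma)\neq0$, Hirayama and Kinoshita \cite{HK} obtained local well-posedness for $s\ge1/2$ if $d=2$ and for $s>1/2$ if $d=3$. The case $d=3$, $s=s_c=1/2$ is singled out as unresolved in \cite{HKO20}. Hirayama, Kinoshita and Okamoto \cite{HKO21} then found the range of $s$ in which iteration works, except for the critical exponent. In case (a) with $\beta+\gamma\ne0$, energy methods give local solutions above the critical regularity \cite{HKO22,Ak}. If $\beta+\gamma=0$, solutions may fail to exist in $H^s$ for $s>d/2+1$ \cite{KO}. For the periodic problem see \cite{HKO25}.

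We next recall related work on trilinear estimates. Bejenaru \cite{Be} proved that a product of three transversal free Schr\"odinger waves on $\R^{1+3}$ lies in $L^p$ for $p>14/15$. Bejenaru, Borges and Chan \cite{BBC}, using the companion paper \cite{BC}, recently transferred such estimates to $V^2$. They deduced small data scattering in $\dot H^{-1/2}(\R^3)$ for the nonlinearity $c_1u^2+c_2\overline u^2$. This is the closest work to ours in method. For $u^2$ the two incoming frequencies of a resonant interaction are orthogonal, so three comparable resonant frequencies are always transversal. In contrast, \eqref{sys} with $\theta<0$ generically has \emph{collinear} resonances among comparable frequencies. Transversality fails there, and in dimension three every dyadic angle can contribute the same amount.

We now state our results. Consider the condition
\begin{equation}\label{C}\tag{C}
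\begin{cases}
\theta>0&\text{if }d=2,\\
\theta\,(\alpha-\gamma)(\beta+\gamma)\ne0&\text{if }d=3,\\
(\alpha-\gamma)(\beta+\gamma)\ne0&\text{if }d\ge4.
\end{cases}
\end{equation}
The solution spaces $\dot X^s(I)\subset C(I;\dot H^s)$ and $X^s(I)\subset C(I;H^s)$ are defined in Section \ref{sec:wp}.

\begin{thm}\label{main}
Let $d\ge2$ and assume \eqref{C}.

{\rm(i)} There are $r,C>0$ such that, for $\|\uu_0\|_{\dot H^{s_c}}\le r$, the system \eqref{sys} has a unique solution in the ball of radius $Cr$ of $\dot X^{s_c}([0,\infty))$. The map $\uu_0\mapsto\uu$ is Lipschitz continuous.

{\rm(ii)} Let $s\ge s_c$. If $\uu_0\in H^s$ and $\|\uu_0\|_{\dot H^{s_c}}$ is below a threshold $r(s)>0$, then $\uu\in X^s([0,\infty))$. The flow map is Lipschitz on $H^s$-bounded sets of such data.

{\rm(iii)} For every $\uu_0\in\dot H^{s_c}$, of any size, there are $T>0$ and a neighbourhood of $\uu_0$ on which \eqref{sys} has a Lipschitz flow map into $\dot X^{s_c}([0,T))$. The solution is unique in a ball centred at the free evolution of $\uu_0$.
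\end{thm}

Put $S(t)=(e^{it\alpha\Delta},e^{it\beta\Delta},e^{it\gamma\Delta})$.

\begin{cor}\label{scat}
In {\rm Theorem \ref{main} (i)} there is $\uu_+\in\dot H^{s_c}$ with $\|\uu(t)-S(t)\uu_+\|_{\dot H^{s_c}}\to0$ as $t\to\infty$. In {\rm(ii)} the same holds in $H^s$.
\end{cor}

The same statements hold for negative times. The next theorem shows that \eqref{C} cannot be relaxed.

\begin{thm}\label{neg}
Let $d\ge1$, $s\ge0$ and $r>0$.

{\rm(i)} Assume one of the conditions \eqref{bad}. Then there are times $t_n\to0$ and solutions $\uu_n,\uu_n'\in C([0,t_n];H^\infty)$ of \eqref{sys}, with data of $H^s$ norm at most $r$, such that
\[
\|\uu_n(0)-\uu_n'(0)\|_{H^s}\to0,\qquad \liminf_{n\to\infty}\|\uu_n(t_n)-\uu_n'(t_n)\|_{\dot H^s}>0 .
\]

{\rm(ii)} If $\theta=0$ and $d\le3$, or if $\theta<0$ and $d\le2$, the same holds for every $s\ge0$ with times $t_n\to\infty$.
\end{thm}

\begin{rem}
Suppose that $d\ge2$ and \eqref{C} fails. Then Theorem \ref{neg} (i) applies with $s=s_c$, and (i) or (ii) applies for every $s\geq s_c$. So in $\dot H^{s_c}$, and in each $H^s$ with $s\ge s_c$, the flow on smooth solutions extends to a uniformly continuous global flow on a small ball \emph{if and only if} \eqref{C} holds. We do not decide whether a merely continuous flow can exist in the excluded cases.
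\end{rem}

\begin{rem}
The coefficients covered by Theorem \ref{main} (i), (ii) and not by \cite{H} are those satisfying \eqref{C} with $d=3$, $\theta<0$, or with $d\ge4$, $\alpha=\beta$. For $d=3$ and $\theta<0$, scattering appears to be new in every unweighted space $H^s$.
\end{rem}

We work in the $U^2$--$V^2$ framework of Hadac, Herr and Koch \cite{HHK}, and treat nonresonant interactions as in \cite{H}. For the resonant ones we need an estimate of Bejenaru's type, with some $p<1$, which is uniform as one curvature tends to zero. We derive it from Tao's global form \cite{Tao} of the Bennett--Carbery--Tao theorem \cite{BCT}, by the broad--narrow argument of Bourgain and Guth \cite{BG}. As in \cite{BBC}, the room $p<1$ allows the passage to $V^2$. We use the same room to gain a factor which measures concentration on thin plates in frequency. This factor makes the sum over angles converge (Proposition \ref{collinear}), and that is the main new step. Theorem \ref{neg} adapts the small dispersion method of Christ, Colliander and Tao \cite{CCT}.

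\medskip\noindent{\bf Notation.}
Implicit constants, including those in $\sim$ and $\ll$, may depend on $d,\alpha,\beta,\gamma$. The letters $N,N_j$ denote elements of $2^\Z$, and $P_N$ is the usual Littlewood--Paley projection. For $E\subset\R^d$, $P_E$ is the multiplier with symbol $\ee_E$. Fourier support refers to the variable $x$ unless we say otherwise. We put
\[
(\sigma_1,\sigma_2,\sigma_3)=(\alpha,-\beta,-\gamma),\qquad\text{so that}\quad\theta=\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1 .
\]
A function $u_j$ is always measured in the space adapted to $\sigma_j$.

Section \ref{sec:UV} collects facts on the function spaces. Section \ref{sec:res} contains the restriction estimate, and Section \ref{sec:tri} the dyadic trilinear estimates. Theorem \ref{main} and Corollary \ref{scat} are proved in Section \ref{sec:wp}, and Theorem \ref{neg} in Section \ref{sec:neg}.

\section{$U^p$, $V^p$ spaces and step waves}\label{sec:UV}
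A $U^q$-atom is a function $\sum_k\ee_{[t_{k-1},t_k)}f_k$, with $-\infty<t_0<\dots<t_K\le\infty$ and $\sum\|f_k\|_{L^2}^q=1$. The corresponding atomic space is $U^q$. We write $V^2$ for the space $V^2_{-,rc}$ of \cite{HHK}: right-continuous maps $\R\to L^2$ of bounded quadratic variation which vanish at $-\infty$. Put $U^q_\sigma=e^{it\sigma\Delta}U^q$ and $V^2_\sigma=e^{it\sigma\Delta}V^2$.

Fix an even $\chi\in C_0^\infty((-2,2))$ equal to $1$ on $[-1,1]$. For $L>0$, let $Q_{<L}$ have space-time symbol $\chi((\tau+\sigma|\xi|^2)/L)$, and let $Q_{\ge L}=1-Q_{<L}$. Then
\begin{equation}\label{avg}
Q_{<L}u=\int k_L(h)\,u^h\,dh,\qquad u^h(t):=e^{ih\sigma\Delta}u(t-h),
\end{equation}
where $k_L(h)=Lk(Lh)$ for a Schwartz function $k$ of integral one. The following facts are in \cite[Section 2]{HHK}; for (ii) one also uses the Strichartz estimates.

\begin{prop}\label{facts}
Let $\sigma\ne0$.

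{\rm(i)} $U^2_\sigma\subset V^2_\sigma\subset U^q_\sigma\subset L^\infty_tL^2_x$ for $2<q<\infty$. Multiplication by $\ee_{[a,b)}$ is bounded on these spaces. For $u\in V^2_\sigma$, $e^{-it\sigma\Delta}u(t)$ has a limit as $t\to\infty$.

{\rm(ii)} $\|u\|_{L^q_tL^r_x}\lesssim\|u\|_{V^2_\sigma}$ if $2/q=d(1/2-1/r)$ and $2<q\le\infty$ (here $d\ge2$).

{\rm(iii)} $\|Q_{<L}u\|_{V^2_\sigma}\lesssim\|u\|_{V^2_\sigma}$ and $\|Q_{\ge L}u\|_{L^2_{tx}}\lesssim L^{-1/2}\|u\|_{V^2_\sigma}$.

{\rm(iv)} If $F\in L^1_tL^2_x$ has compact support in time, then
\[
\Big\|\int_{-\infty}^te^{i(t-t')\sigma\Delta}F(t')\,dt'\Big\|_{U^2_\sigma}\lesssim\sup_{\|z\|_{V^2_\sigma}\le1}\Big|\iint F\overline z\,dxdt\Big| .
\]

{\rm(v)} If $\|g\|_{V^2}\le1$, then $g=\sum_{n\ge0}g_n$ uniformly, where $g_n$ is a right-continuous step function with $O(4^n)$ steps and $\sup_t\|g_n(t)\|_{L^2}\lesssim2^{-n}$.
\end{prop}

A \emph{step wave} is a finite sum $u=\sum_k\ee_{I_k}(t)e^{it\sigma\Delta}f_k$, with disjoint bounded intervals $I_k=[a_k,b_k)$. For $0<\eps<1$ we set
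\begin{gather*}
\|u\|_{(2)}=\Big(\sum_k\|f_k\|_{L^2}^2\Big)^{1/2},\qquad \|u\|_{(\infty)}=\max_k\|f_k\|_{L^2},\\
\|u\|_*=\max_k\|\widehat{f_k}\|_{L^1},\qquad [u]_\eps=\|u\|_{(2)}^{1-\eps}\|u\|_{(\infty)}^{\eps}.
\end{gather*}
Note that $\|u\|_{V^2_\sigma}\lesssim\|u\|_{(2)}$, and that $u^h$ in \eqref{avg} is a step wave with the same $f_k$. Define
\[
\T(u_1,u_2,u_3)=\iint u_1u_2u_3\,dxdt,\qquad \T^L(u_1,u_2,u_3)=\T(Q_{<L}u_1,Q_{<L}u_2,Q_{<L}u_3),
\]
and $\T^\infty=\T$. We apply these forms only to functions with bounded support in time and bounded Fourier support.

\begin{lemm}\label{transfer}
Let $D_j\subset\R^d$ be bounded, $0<L\le\infty$ and $0<\eps<1$. Suppose that $|\T^L|\le B\prod_j[u_j]_\eps$ for all step waves with Fourier supports in $D_j$. Then $|\T^L|\lesssim_\eps B\prod_j\|u_j\|_{V^2_{\sigma_j}}$ for all $u_j\in V^2_{\sigma_j}$ with Fourier supports in $D_j$ and bounded support in time.
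\end{lemm}
\begin{proof}
Normalize $u_j$ and decompose it by Proposition \ref{facts} (v). Apply to each piece $P_{D_j}$ and the cutoff to a bounded time interval containing the support of $u_j$. The $n$-th piece has $[\,\cdot\,]_\eps\lesssim2^{-\eps n}$. The series converges in $L^3_tL^2_x$, hence in $L^3_{tx}$, and $\T^L$ is continuous there.
\end{proof}

We also use the standard decomposition of a function by size, as in \cite{KT}. Put $\phi(x)=\min\{x,1/x\}^{1/2}$.

\begin{lemm}\label{level}
Let $0\le F\in L^2(\R^n)$. There are a partition $\{S_l\}_{l\in\Z}$ of $\{F>0\}$, up to a null set, and numbers $c_l\ge0$ with $\sum c_l^2\lesssim\|F\|_{L^2}^2$, such that
\[
\|F\|_{L^2(S_l)}\le c_l,\qquad m^{-1/2}\|F\|_{L^1(S_l\cap E)}\lesssim c_l\,\phi(2^l/m)\quad\text{whenever }|E|\lesssim m .
\]
\end{lemm}
\begin{proof}
Let $F^*$ be the decreasing rearrangement of $F$. Take $S_l=\{F^*(2^l)<F\le F^*(2^{l-1})\}$ and $c_l=2^{l/2}F^*(2^{l-1})$. Then $|S_l|\le2^l$, and $F\le c_l2^{-l/2}$ on $S_l$.
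\end{proof}

\section{Trilinear restriction estimates}\label{sec:res}
For a real phase $h_j$ on $\R^{n-1}$, let $\E_jf(t,x)=\int e^{i(x\cdot\eta-th_j(\eta))}f(\eta)\,d\eta$.

\begin{thm}[Tao {\cite[Theorem 1.7]{Tao}}]\label{tao}
Let $n\ge2$, $r>2/(n-1)$ and $A\ge2$. For $1\le j\le n$, let $O_j\subset B(0,A)\subset\R^{n-1}$ be open. Let $h_j$ be smooth on $O_j$, with derivatives of orders $1,\dots,M(n)$ bounded by $A$. Assume that $|\bigwedge_j(1,\nabla h_j(\eta_j))|\ge1/A$ for all $\eta_j\in O_j$. If $f_j$ is supported at distance at least $1/A$ from the complement of $O_j$, then
\[
\Big\|\prod_{j=1}^n\E_jf_j\Big\|_{L^r(\R^n)}\le C_{n,r}A^{C(n)}\prod_{j=1}^n\|f_j\|_{L^2}.
\]
\end{thm}

Such an estimate with $0<r\le2$ extends to $f_j$ with values in separable Hilbert spaces, with $|\E_jf_j|$ read as the norm. To see this, expand $f_j=\sum_kf_{j,k}e_k$ in an orthonormal basis. Apply the scalar estimate to $\sum_kg_{j,k}f_{j,k}$, where the $g_{j,k}$ are independent standard complex Gaussians, and take the expectation of the $r$-th power. Randomization is used for the same purpose in \cite{Ca}.

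\begin{prop}\label{restr}
There is an absolute constant $p\in(9/10,1)$ with the following property. Let $A\ge1$, $0<\rho\le1$, $H=\operatorname{diag}(\rho^2,1,1)$, and
\[
h_j(\eta)=b_j\cdot\eta+\sigma_j\,\eta\cdot H\eta,\qquad \eta\in\R^3,\quad j=1,2,3,
\]
where $b_j\in\R^2\times\{0\}$, $|b_j|\le A$ and $|(b_2-b_1)\wedge(b_3-b_1)|\ge1/A$. There is $\delta=\delta(A,\sigma_1,\sigma_2,\sigma_3)>0$ such that
\[
\|\E_1f_1\,\E_2f_2\,\E_3f_3\|_{L^p(\R^4)}\lesssim_A\prod_j\|f_j\|_{L^2}
\]
for $f_j$ supported in $B(0,\delta)$, uniformly in $\rho$ and $b_j$. The $f_j$ may be Hilbert space valued.
\end{prop}
\begin{proof}
We may take $f_j$ scalar with $\|f_j\|_{L^2}=1$. Put $u_j=\E_jf_j$ and $v_j(\eta)=\nabla h_j(\eta)=b_j+2\sigma_jH\eta$. Choose $\delta$ small. Then, for all $\eta_j\in B(0,2\delta)$, the triangle with vertices $v_j(\eta_j)$ has area $\sim1$ and a unit normal $n$ with $|n-e_3|\lesssim\delta$. Let $K\ge1/\delta$ and $1<r\le12/11$. The constants below do not depend on $K$.

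\emph{Step 1: slabs.} Let $n$ be a unit vector with $|n-e_3|\lesssim\delta$, and put $m=Hn$. Let $g_j$ be supported in $B(0,2\delta)$. Suppose that one $g_j$ is supported in a slab $|m\cdot\eta-a|\lesssim1/K$. We claim that
\begin{equation}\label{slab}
\Big\|\prod_j\E_jg_j\Big\|_{L^r(\R^4)}\lesssim K^{-1/2}\prod_j\|g_j\|_{L^2}.
\end{equation}
Let $\mathsf M$ be the linear map sending $e_3$ to $n$, and $e_i$ to $e_i-(m_i/m_3)e_3\in m^\perp$ for $i=1,2$. Then $\mathsf M=I+O(\delta)$. Since $n$ is $H$-orthogonal to $m^\perp$,
\[
h_j(\mathsf M(\eta',\zeta))=h_j'(\eta')+h_j''(\zeta),\qquad\nabla h_j'=(b_{j,1},b_{j,2})+O(\delta).
\]
Use the dual coordinates $(x',z)=\mathsf M^{T}x$. By Plancherel's theorem, $\|\E_jg_j\|_{L^2_z}$ is a constant times the norm of an $L^2_\zeta$-valued extension for the phase $h_j'$ on $\R^2$. Theorem \ref{tao} in $\R^3$ therefore gives
\begin{equation}\label{proj}
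\Big\|\prod_j\|\E_jg_j\|_{L^2_z}\Big\|_{L^r_{t,x'}}\lesssim\prod_j\|g_j\|_{L^2},
\end{equation}
also for Hilbert space valued $g_j$. No slab condition is needed for \eqref{proj}. The slab condition confines $\zeta$ to an interval of length $O(1/K)$, because $m\cdot\eta=(m\cdot n)\zeta$. Estimate that factor in $L^\infty_z$ and the other two in $L^{2r}_z$. Bernstein's inequality and \eqref{proj} give \eqref{slab}.

\emph{Step 2: decomposition.} Partition $B(0,\delta)$ into caps $\tau$ by a grid of side $1/K$. Fix $\eta_\tau\in\tau$ and put $u_{j,\tau}=\E_j(\ee_\tau f_j)$. Partition $\R^4$ into cubes $B$ of side $K$ with centres $X_B$. Take a Schwartz function $\psi$ with $|\psi|\ge1$ on $[-1,1]^4$ and with $\widehat\psi$ supported in the unit ball. Set
\[
\psi_B=\psi\Big(\frac{\cdot-X_B}K\Big),\quad c_{j,\tau}(B)=\|\psi_Bu_{j,\tau}\|_{L^2(\R^4)},\quad \mu_j(B)^2=K^{-1}\sum_\tau c_{j,\tau}(B)^2 .
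\]
For each $B$, choose $\tau_j^*$ maximizing $c_{j,\tau}(B)$, and put $\eta_j^*=\eta_{\tau_j^*}$. Let $n$ be the above normal of the triangle with vertices $v_j(\eta_j^*)$, and let $m=Hn$. Call $\tau$ \emph{near} for $u_j$ if $|m\cdot(\eta_\tau-\eta_j^*)|\le C_1/K$, and \emph{far} otherwise. Here $C_1$ is a large constant. This splits $u_j=u_j^{\rm n}+u_j^{\rm f}$. On $B$ we write
\[
u_1u_2u_3=\mathcal N+\mathcal B,\qquad \mathcal N=u_1^{\rm n}u_2u_3+u_1^{\rm f}u_2^{\rm n}u_3+u_1^{\rm f}u_2^{\rm f}u_3^{\rm n},\qquad\mathcal B=u_1^{\rm f}u_2^{\rm f}u_3^{\rm f}.
\]
This decomposition does not depend on $r$.

\emph{Step 3: the narrow part.} Let $u_j'$ be any partial sum of the $u_{j,\tau}$. The space-time Fourier transform of $\psi_Bu_j'$ is supported within $O(1/K)$ of the surface. Thus
\[
\psi_Bu_j'=\int_{|\lambda|\lesssim1/K}e^{it\lambda}\E_jg_\lambda\,d\lambda,\qquad\int\|g_\lambda\|_{L^2}\,d\lambda\lesssim K^{-1/2}\|\psi_Bu_j'\|_{L^2}\lesssim\mu_j(B).
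\]
The last inequality holds because the Fourier supports of the $\psi_Bu_{j,\tau}$ have bounded overlap. The $g_\lambda$ are supported in $B(0,2\delta)$, and in a slab as in Step 1 if $u_j'=u_j^{\rm n}$. By \eqref{slab},
\begin{equation}\label{locnarrow}
\|\mathcal N\|_{L^r(B)}\lesssim K^{-1/2}\prod_j\mu_j(B).
\end{equation}
To sum over $B$, let $\bar X=(t,x_1,x_2)$ and define
\[
W_j(\bar X)^2=K^{-3}\sum_\tau\int_{\R^3}\|u_{j,\tau}(\bar X+\bar Y,\cdot)\|_{L^2_{x_3}}^2\langle\bar Y/K\rangle^{-4}\,d\bar Y .
\]
Translating an extension multiplies its datum by a unimodular function. So \eqref{proj}, with $n=e_3$ and Hilbert space valued data, gives $\|W_1W_2W_3\|_{L^r(\R^3)}\lesssim1$. For each cube $\bar B\subset\R^3$ of the projected grid and each $\bar X\in\bar B$,
\[
\sum_{B\text{ over }\bar B}\mu_j(B)^2\lesssim K^2W_j(\bar X)^2 .
\]
By H\"older's inequality and $\ell^2\subset\ell^{3r}$, it follows that $\sum_{B\text{ over }\bar B}\prod_j\mu_j(B)^r\lesssim K^{3r}\prod_jW_j(\bar X)^r$. Average over $\bar X\in\bar B$ and sum over $\bar B$. With \eqref{locnarrow} we obtain
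\begin{equation}\label{narrow}
\|\mathcal N\|_{L^r(\R^4)}^r\lesssim K^{-r/2+3(r-1)}\le K^{-r/4}.
\end{equation}

\emph{Step 4: the broad part.} Let $\tau$ be far for $u_j$. Then
\[
|n\cdot(v_j(\eta_\tau)-v_j(\eta_j^*))|=2|\sigma_j|\,|m\cdot(\eta_\tau-\eta_j^*)|\gtrsim C_1/K .
\]
Hence the four vectors $(1,v_i(\eta_i^*))$, $i=1,2,3$, and $(1,v_j(\eta_\tau))$ have determinant of size $\gtrsim C_1/K$. For large $C_1$, it stays of size at least $1/K$ when the four points vary in the $1/K$-neighbourhoods of their caps. Call a quadruple of caps with this last property transversal.

Let $\Gamma(B)$ be the maximum of $c_{1,\tau_1}c_{2,\tau_2}c_{3,\tau_3}c_{j,\tau}(B)$ over all $j$ and all transversal quadruples. For $X\in B$ we have
\[
c_{j,\tau}(B)^2\lesssim\int|u_{j,\tau}(X+Y)|^2\langle Y/K\rangle^{-5}\,dY .
\]
There are $O(K^{12})$ quadruples, and $27/40>2/3$. So the Hilbert space valued Theorem \ref{tao} in $\R^4$ yields $\sum_B\Gamma(B)^{27/40}\lesssim K^C$, with $C$ absolute.

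If $\tau_j$ is far for $u_j$ for each $j$, the maximality of the $\tau_i^*$ gives
\[
\Big(\prod_jc_{j,\tau_j}\Big)^4\le\prod_j\Big(c_{j,\tau_j}\prod_ic_{i,\tau_i^*}\Big)\le\Gamma(B)^3 .
\]
By Bernstein's inequality, $|u_{j,\tau}|\lesssim c_{j,\tau}(B)$ on $B$. Therefore $|\mathcal B|\lesssim K^9\Gamma(B)^{3/4}$ on $B$, and
\begin{equation}\label{broad}
\int_{\R^4}|\mathcal B|^{9/10}\lesssim K^{C_2}
\end{equation}
with an absolute constant $C_2$.

\emph{Step 5: conclusion.} For $0<\lambda\le1$, take $K=\delta^{-1}\lambda^{-a}$ with $a=1/(20C_2)$. By \eqref{narrow} and \eqref{broad},
\[
|\{|u_1u_2u_3|>\lambda\}|\lesssim\lambda^{-r(1-a/4)}+\lambda^{-19/20}.
\]
Now choose $r>1$ with $r(1-a/4)<1$. Since $|u_j|\lesssim1$, the estimate follows for any $p<1$ larger than both $r(1-a/4)$ and $19/20$.
\end{proof}

From now on $p$ is this exponent. Let $\Sigma=\{\xi_1+\xi_2+\xi_3=0\}\subset(\R^d)^3$.

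\begin{cor}\label{plates}
Let $d\ge3$, $\theta\ne0$, $A\ge1$, $0<\rho\le1$, and let $e$ be a unit vector. Let $\Pi_1,\Pi_2,\Pi_3\subset B(0,A)$ satisfy
\begin{equation}\label{plate}
|e\cdot(\xi-\xi')|\le A\rho^2,\qquad|\xi-\xi'|\le A\rho\qquad(\xi,\xi'\in\Pi_j).
\end{equation}
Suppose that on $\Sigma\cap(\Pi_1\times\Pi_2\times\Pi_3)$ we have
\[
|\xi_1|\ge1/A,\qquad|e\wedge\xi_1|\le A\rho,\qquad\rho/A\le|\xi_1\wedge\xi_2|\le A\rho .
\]
Then, for step waves $u_j$ with Fourier supports in $\Pi_j$ and for $0<L\le\infty$,
\[
|\T^L(u_1,u_2,u_3)|\lesssim_A\rho^{(d-3)/2}\prod_j\|u_j\|_{(2)}^p\big(\rho^{-(d+1)/2}\|u_j\|_*\big)^{1-p}.
\]
\end{cor}
\begin{proof}
By \eqref{avg} we may take $L=\infty$. Cut each $\Pi_j$ into $O(1)$ pieces satisfying \eqref{plate} with a small constant $\delta'$ in place of $A$. A triple of pieces contributes only if it contains a point $(\xi_1^0,\xi_2^0,\xi_3^0)\in\Sigma$. Choose orthonormal coordinates with $e_1$ parallel to $\xi_1^0$, $|e_1-e|\lesssim\rho$, and all $\xi_j^0\in\operatorname{span}(e_1,e_2)$. On the $j$-th piece,
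\[
\xi=\xi_j^0+(\rho^2\eta_1,\rho\eta_2,\dots,\rho\eta_d),\qquad|\eta|\lesssim\delta'.
\]
Rescale $t$ and $x_1$ by $\rho^2$, and the other variables by $\rho$. Up to a constant, the phase becomes $h_j(\eta_1,\eta_2,\eta_3)+\sigma_j|\eta''|^2$. Here $\eta''=(\eta_4,\dots,\eta_d)$, and $h_j$ is as in Proposition \ref{restr} with $b_j=2\sigma_j(\xi^0_{j,1},\xi^0_{j,2}/\rho,0)$. On $\Sigma$ we have $\xi_1\wedge\xi_2=\xi_2\wedge\xi_3=\xi_3\wedge\xi_1$. Hence $|b_j|\lesssim1$ and
\[
|(b_2-b_1)\wedge(b_3-b_1)|=4\rho^{-1}|\theta|\,|\xi_1^0\wedge\xi_2^0|\sim1 .
\]
Let $\tilde u_j$ be the rescaled wave, normalized to preserve the $L^2_x$ norm. Since $3p\ge2$, Bernstein's inequality gives $\|\prod\tilde u_j\|_{L^p_{x''}}\lesssim\prod\|\tilde u_j\|_{L^2_{x''}}$. Moreover, $\|\tilde u_j\|_{L^2_{x''}}$ is bounded pointwise by the norm of the $\ell^2_kL^2_{\eta''}$-valued extension formed from all the steps. For small $\delta'$, Proposition \ref{restr} gives $\|\prod\tilde u_j\|_{L^p}\lesssim\prod\|u_j\|_{(2)}$. Finally,
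\[
\|\tilde u_j\|_{L^\infty}\lesssim\rho^{-(d+1)/2}\|u_j\|_*,\qquad\Big\|\prod u_j\Big\|_{L^1}=\rho^{(d-3)/2}\Big\|\prod\tilde u_j\Big\|_{L^1},
\]
and we conclude by $\|F\|_{L^1}\le\|F\|_{L^p}^p\|F\|_{L^\infty}^{1-p}$.
\end{proof}

\section{Time global estimates}\label{sec:tri}
On $\Sigma$ the resonance function is
\[
\Omega=\sum_j\sigma_j|\xi_j|^2=(\sigma_1+\sigma_3)|\xi_1|^2+2\sigma_3\,\xi_1\cdot\xi_2+(\sigma_2+\sigma_3)|\xi_2|^2 .
\]
The associated binary quadratic form has determinant $\theta$. If $|\Omega|>6L$ on the Fourier supports, then $\T^L=0$. Under the $L^2$-invariant parabolic scaling which multiplies frequencies by $N$, the form $\T$ is multiplied by $N^{s_c-1}$. We say that a function has frequency $N$ if its Fourier support lies in $\{|\xi|\sim N\}$. The first lemma is a variant of \cite[Proposition 4.2]{H}.

\begin{lemm}\label{highmod}
Let $d\ge2$ and $\{i,j,k\}=\{1,2,3\}$. Let $u_i=\sum_Nu_{i,N}$ be a finite sum, where $u_{i,N}$ has frequency $N$. Then
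\[
|\T-\T^L|\lesssim L^{-1/2}\Big(\sum_NN^{2s_c}\|u_{i,N}\|_{V^2_{\sigma_i}}^2\Big)^{1/2}\|u_j\|_{V^2_{\sigma_j}}\|u_k\|_{V^2_{\sigma_k}}.
\]
\end{lemm}
\begin{proof}
The difference is a sum of three terms. In each, one factor carries $Q_{\ge L}$ and the others carry $Q_{<L}$ or the identity. Put $q=2d/(d-1)$.

If $Q_{\ge L}$ falls on $u_i$, estimate this factor in $L^2_tL^d_x$ by $\dot H^{s_c}\subset L^d$, and the other two in $L^4_tL^q_x$. If it falls on $u_j$, estimate $u_j$ in $L^2_{tx}$, $u_k$ in $L^4_tL^q_x$ and $u_i$ in $L^4_tL^{2d}_x$. The Littlewood--Paley, Minkowski and Bernstein inequalities give
\[
\|u_i\|_{L^4_tL^{2d}_x}^2\lesssim\sum_NN^{2s_c}\|u_{i,N}\|_{L^4_tL^q_x}^2 ,
\]
and likewise for $Q_{<L}u_i$. Now apply Proposition \ref{facts} (ii) and (iii).
\end{proof}

\begin{prop}[Collinear resonances]\label{collinear}
Let $d=3$ and $\theta<0$. Let $\xi_j^0=r_j^0e_1$, where $r_j^0\ne0$, $\sum r_j^0=0$ and $\sum\sigma_j(r_j^0)^2=0$. There are balls $D_j$ centred at $\xi_j^0$ such that
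\[
|\T(u_1,u_2,u_3)|\lesssim\prod_j[u_j]_\eps,\qquad\eps=(1-p)/10,
\]
for all step waves $u_j$ with Fourier supports in $D_j$.
\end{prop}
\begin{proof}
Write $u_j=\sum_k\ee_{I_{j,k}}e^{it\sigma_j\Delta}f_{j,k}$. Normalize $\|u_j\|_{(2)}=1$, and put $\nu=\prod_j\|u_j\|_{(\infty)}\le1$.

\emph{Step 1: geometry.} On the plane $r_1+r_2+r_3=0$, the form $q=\sum\sigma_jr_j^2$ is nondegenerate and vanishes at $r^0$. It is therefore a product of two independent linear forms, exactly one of which vanishes at $r^0$. Near $r^0$ this gives
\begin{equation}\label{radial}
|r_j-\lambda_jr_1|\lesssim|q(r)|,\qquad\lambda_j:=r_j^0/r_1^0\ne0 .
\end{equation}
We also have
\begin{equation}\label{veloc}
\sigma_ir_i^0\ne\sigma_jr_j^0\qquad(i\ne j).
\end{equation}
Indeed, equality would make $dq(r^0)$ vanish on $e_i-e_j$. It also vanishes on $r^0$, and these two vectors span the plane. This contradicts nondegeneracy.

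Take the $D_j$ small, and write $\xi=r(1,\omega)$ with $|r|\sim1$ and $\omega\in\R^2$ small. We use a Whitney decomposition of $\{\omega_1\ne\omega_2\}$, as in \cite{TVV}. For dyadic $\rho$, take the pairs $(\kappa_1,\kappa_2)$ of dyadic squares of side $\rho$ which do not touch, but whose parents do. On $\kappa_1\times\kappa_2$ we have $|\xi_1\wedge\xi_2|\sim|\omega_1-\omega_2|\sim\rho$, and only small $\rho$ occur.

On $\Sigma$ we have $\omega_3=\omega_1-(r_2/r_3)(\omega_2-\omega_1)$. So $\omega_3$ lies in a fixed dilate $\kappa_3$ of $\kappa_1$. Let $\mathcal W_\rho$ be the set of these triples $\kappa=(\kappa_1,\kappa_2,\kappa_3)$. For each $j$, the squares $\kappa_j$ with $\kappa\in\mathcal W_\rho$ have bounded overlap, counting multiplicity. Let $u_j^\kappa$ be the part of $u_j$ with $\omega\in\kappa_j$, and let $u^\kappa=(u_1^\kappa,u_2^\kappa,u_3^\kappa)$. Then
\[
\T(u_1,u_2,u_3)=\sum_\rho\sum_{\kappa\in\mathcal W_\rho}\T(u^\kappa).
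\]
We shall prove that for every $M\ge1$,
\begin{align}
\sum_\rho\sum_{\kappa\in\mathcal W_\rho}|\T^{M\rho^2}(u^\kappa)|&\lesssim M^2\nu^{(1-p)/2},\label{low}\\
\sum_\rho\sum_{\kappa\in\mathcal W_\rho}|(\T-\T^{M\rho^2})(u^\kappa)|&\lesssim M^{-1/2}.\label{high}
\end{align}
The choice $M=\nu^{-(1-p)/5}$ then gives the proposition.

\emph{Step 2: proof of \eqref{low}.} Given $\kappa$, let $e$ be the unit vector along $(1,\omega_*)$, where $\omega_*$ is the centre of $\kappa_1$. Cut the Fourier support of $u_j^\kappa$ into the plates
\[
\Pi_{j,m}^\kappa=\{\xi\in D_j:\ \omega\in\kappa_j,\ m\rho^2\le e\cdot\xi<(m+1)\rho^2\},\qquad m\in\Z .
\]
On them $|e\wedge\xi|\lesssim\rho$. So they have measure $O(\rho^4)$, and any triple of them satisfies the hypotheses of Corollary \ref{plates}. Moreover, $\Omega=q(e\cdot\xi_1,e\cdot\xi_2,e\cdot\xi_3)+O(\rho^2)$ on $\Sigma$. By \eqref{radial}, a triple contributes to $\T^{M\rho^2}$ only if $|m_j-\lambda_jm_1|\lesssim M$ for $j=2,3$. Each plate therefore belongs to $O(M^2)$ contributing triples. For fixed $j$ and $\rho$, the plates have bounded overlap.

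Apply Lemma \ref{level} to $G_j=(\sum_k|\widehat{f_{j,k}}|^2)^{1/2}$ on $\R^3$. This gives sets $S_{j,l}$ and numbers $c_{j,l}$ with $\sum_lc_{j,l}^2\lesssim1$. Put $u_{j,l}=P_{S_{j,l}}u_j$. For the plates $\Pi$ at scale $\rho$,
\begin{gather*}
\sum_\Pi\|P_\Pi u_{j,l}\|_{(2)}^2\lesssim c_{j,l}^2,\\
\rho^{-2}\|P_\Pi u_{j,l}\|_*\lesssim\min\big\{\|u_j\|_{(\infty)},\ c_{j,l}\,\phi(2^l/\rho^4)\big\}.
\end{gather*}
Bound the minimum by the geometric mean and apply Corollary \ref{plates}. Sum over the contributing triples by H\"older's inequality in $\ell^3\times\ell^3\times\ell^3$, using $3p\ge2$. Then sum over $l_1,l_2,l_3$. This gives
\[
\sum_{\kappa\in\mathcal W_\rho}|\T^{M\rho^2}(u^\kappa)|\lesssim M^2\nu^{(1-p)/2}\prod_j\sum_lc_{j,l}^{(1+p)/2}\phi(2^l/\rho^4)^{(1-p)/2}.
\]
Each sum over $l$ is a convolution with a geometrically decaying sequence. Also $(c_{j,l}^{(1+p)/2})_l$ is bounded in $\ell^3$, because $3(1+p)/2\ge2$. H\"older's inequality in $\rho$ and Young's inequality prove \eqref{low}.

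\emph{Step 3: proof of \eqref{high}.} Put $L=M\rho^2$. As in Lemma \ref{highmod} there are three terms. We treat the one with $Q_{\ge L}u_1^\kappa$; the others are handled in the same way. By Proposition \ref{facts} (iii) and \eqref{avg}, it is bounded by a constant times
\begin{equation}\label{term}
M^{-1/2}\rho^{-1}\|u_1^\kappa\|_{(2)}\sup_{h,h'}\|(u_2^\kappa)^h(u_3^\kappa)^{h'}\|_{L^2_{tx}} .
\end{equation}
For free waves with Fourier supports in $D_2$ and $D_3$, we claim that
\begin{equation}\label{bil}
\|e^{it\sigma_2\Delta}f\,e^{it\sigma_3\Delta}g\|_{L^2_{tx}}\lesssim\|\widehat f(r,r\omega)\|_{L^1_\omega L^2_r}\|g\|_{L^2}.
\end{equation}
By Minkowski's inequality we may fix $\omega$. With $\xi_2=r(1,\omega)$, the map
\[
(r,\xi_3)\mapsto\big(\xi_2+\xi_3,\ \sigma_2|\xi_2|^2+\sigma_3|\xi_3|^2\big)
\]
is at most two-to-one. Its Jacobian is $2|(1,\omega)\cdot(\sigma_2\xi_2-\sigma_3\xi_3)|$, which is $\sim1$ by \eqref{veloc}. Plancherel's theorem gives \eqref{bil}.

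Let $F_j(\omega)=(\sum_k\|\widehat{f_{j,k}}(r,r\omega)\|_{L^2_r}^2)^{1/2}$. Apply Lemma \ref{level} to $F_j$ on $\R^2$, obtaining new sets $S_{j,l}$ and numbers $c_{j,l}$. Split $u_2$ and $u_3$ according to $\omega\in S_{j,l}$, and put $F_{j,l}=\ee_{S_{j,l}}F_j$. Square-sum \eqref{bil} over pairs of steps and use Minkowski's inequality. The product of the $l_2$-th and $l_3$-th pieces then has $L^2_{tx}$ norm
\[
\lesssim\|F_{2,l_2}\|_{L^1(\kappa_2)}\|F_{3,l_3}\|_{L^2(\kappa_3)} .
\]
The same holds with the indices $2$ and $3$ exchanged. Take the geometric mean and use $|\kappa_j|\lesssim\rho^2$. The supremum in \eqref{term} is thus
\[
\lesssim\rho\prod_{j=2,3}\sum_l\big(c_{j,l}\,\phi(2^l/\rho^2)\big)^{1/2}\|F_{j,l}\|_{L^2(\kappa_j)}^{1/2}.
\]
By H\"older's inequality in $\kappa$ with exponents $2,4,4$, the sum of \eqref{term} over $\mathcal W_\rho$ is
\[
\lesssim M^{-1/2}\prod_{j=2,3}\sum_lc_{j,l}\,\phi(2^l/\rho^2)^{1/2}.
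\]
The Cauchy--Schwarz inequality in $\rho$ and Young's inequality prove \eqref{high}.
\end{proof}

\begin{prop}\label{HHH}
Assume \eqref{C}. If $u_1,u_2,u_3$ all have frequency $\sim N$, then
\[
|\T(u_1,u_2,u_3)|\lesssim N^{s_c-1}\prod_j\|u_j\|_{V^2_{\sigma_j}}.
\]
\end{prop}
\begin{proof}
By scaling, let $N=1$. If $d\ge4$, then $6d/(3d-4)\le3$. Proposition \ref{facts} (ii) with $q=3$ and Bernstein's inequality then put each $u_j$ in $L^3_{tx}$. If $\theta>0$, then $|\Omega|\gtrsim1$, so $\T^L=0$ for a small constant $L$, and Lemma \ref{highmod} applies. These two cases are in \cite{H}.

Let $d=3$ and $\theta<0$. The relevant triples form a compact subset of $\Sigma$ on which no $\xi_j$ vanishes. Cut the Fourier supports into small cubes and use a Lebesgue number. It then suffices to prove the bound for Fourier supports in some neighbourhood of each point $\xi^0$ of this set. There are three cases.
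\begin{itemize}
\item If $\Omega(\xi^0)\ne0$, we use Lemma \ref{highmod} as above.
\item If $\xi_1^0\wedge\xi_2^0\ne0$, we use Corollary \ref{plates} with $\rho=1$, the bound $\|u_j\|_*\lesssim\|u_j\|_{(\infty)}$, and Lemma \ref{transfer}.
\item Otherwise we rotate and use Proposition \ref{collinear} and Lemma \ref{transfer}.\qedhere
\end{itemize}
\end{proof}

The next estimate handles $\alpha=\beta$. For $d=3$ it concerns the same type of degenerate high--low interaction as is studied in \cite{BBC}.

\begin{prop}\label{HHL}
Let $d\ge3$ and $\sigma_1+\sigma_2=0$. If $u_j$ has frequency $N_j$ and $N_3\ll N_1\sim N_2$, then
\[
|\T(u_1,u_2,u_3)|\lesssim N_3^{s_c-1}\Big(\frac{N_3}{N_1}\Big)^{1/8}\prod_j\|u_j\|_{V^2_{\sigma_j}}.
\]
\end{prop}
\begin{proof}
Scale to $N_1=1$. Put $\rho=N_3$, $M=\rho^{-1/4}$ and $L=M\rho^2$. Lemma \ref{highmod} bounds $\T-\T^L$ with the factor $L^{-1/2}\rho^{s_c}=\rho^{s_c-1+1/8}$.

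To estimate $\T^L$, let the $u_j$ be step waves. Cut the Fourier support of $u_1$ into cubes of side $\rho$. For the cube with centre $\zeta$, put $e=\zeta/|\zeta|$. Only the part of $u_2$ in $B(-\zeta,C\rho)$ interacts with this cube, and on $\Sigma$
\[
\Omega=-2\sigma_1\,\xi_1\cdot\xi_3+(\sigma_3-\sigma_1)|\xi_3|^2=-2\sigma_1|\zeta|\,e\cdot\xi_3+O(\rho^2).
\]
Cut all three supports into plates $\Pi_j$ on which $m_j\rho^2\le e\cdot\xi<(m_j+1)\rho^2$. Contributing triples have $|m_3|\lesssim M$ and $|m_1+m_2+m_3|\lesssim1$. On them $|e\cdot\xi_3|\lesssim M\rho^2\ll\rho$, so $|\xi_1\wedge\xi_2|=|\xi_1\wedge\xi_3|\sim\rho$.

Since $\theta=-\sigma_1^2\ne0$, Corollary \ref{plates} applies. The plates have measure $O(\rho^{d+1})$, so each triple contributes
\[
\lesssim\rho^{s_c-1/2}\prod_j[P_{\Pi_j}u_j]_\eps,\qquad\eps:=\min\Big\{1-p,\frac1{8(d+1)}\Big\}.
\]
For fixed $m_3$ there are $O(\rho^{-d-1})$ pairs $(\Pi_1,\Pi_2)$ in total, and both families have bounded overlap. H\"older's inequality gives
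\[
\sum_{(\Pi_1,\Pi_2)}[P_{\Pi_1}u_1]_\eps[P_{\Pi_2}u_2]_\eps\lesssim\rho^{-(d+1)\eps}[u_1]_\eps[u_2]_\eps .
\]
Summing over $m_3$, we find
\[
|\T^L|\lesssim M\rho^{s_c-1/2-1/8}\prod_j[u_j]_\eps=\rho^{s_c-1+1/8}\prod_j[u_j]_\eps .
\]
Lemma \ref{transfer} completes the proof.
\end{proof}

\begin{cor}\label{key}
Assume \eqref{C}, and let $\{i,j,k\}=\{1,2,3\}$. Suppose that $u_j,u_k$ have frequencies $N_j\sim N_k$. Let $u_i=\sum_{N\lesssim N_j}u_{i,N}$ be a finite sum, where $u_{i,N}$ has frequency $N$. Then, for any first order spatial derivative $\p$,
\[
|\T(u_1,u_2,\p u_3)|\lesssim\Big(\sum_NN^{2s_c}\|u_{i,N}\|_{V^2_{\sigma_i}}^2\Big)^{1/2}\|u_j\|_{V^2_{\sigma_j}}\|u_k\|_{V^2_{\sigma_k}} .
\]
\end{cor}
\begin{proof}
The $O(1)$ terms with $N\sim N_j$ are covered by Proposition \ref{HHH}. Consider those with $N\ll N_j$. If $\sigma_j+\sigma_k\ne0$, then $|\Omega|\gtrsim N_j^2$. Apply Lemma \ref{highmod} with $L$ a small multiple of $N_j^2$; the factor $L^{-1/2}$ absorbs the derivative.

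If $\sigma_j+\sigma_k=0$, then \eqref{C} forces $i=3$ and $d\ge3$. The derivative now costs only $N$. Apply Proposition \ref{HHL} and the Cauchy--Schwarz inequality in $N$.
\end{proof}

\section{Proof of the well-posedness and the scattering}\label{sec:wp}
Let $I=[0,T)$ with $0<T\le\infty$, and let $s\ge0$. Following \cite{HHK,H}, define
\[
\|u\|_{\dot Z^s_\sigma(I)}=\Big(\sum_NN^{2s}\|\ee_IP_Nu\|_{U^2_\sigma}^2\Big)^{1/2}.
\]
Let $\dot X^s(I)$ consist of the $\uu\in C(I;\dot H^s)$ with finite norm in $\dot Z^s_\alpha\times\dot Z^s_\beta\times\dot Z^s_\gamma$, and let $X^s=\dot X^0\cap\dot X^s$. We have $\|S(t)\uu_0\|_{\dot X^s}\lesssim\|\uu_0\|_{\dot H^s}$.

Let $\mathcal F$ be the symmetric real-bilinear map such that $\mathcal F(\uu,\uu)$ is the right-hand side of \eqref{sys}. Put
\[
\mathcal I(\mathbf a,\mathbf b)(t)=-i\int_0^tS(t-t')\mathcal F(\mathbf a,\mathbf b)(t')\,dt' .
\]
This is defined first for functions with finitely many dyadic pieces, and then by continuity through the next proposition. A solution of \eqref{sys} is a solution of $\uu=S(t)\uu_0+\mathcal I(\uu,\uu)$.

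\begin{prop}\label{duh}
Assume \eqref{C} and let $s\ge0$. Uniformly in $0<T\le\infty$,
\[
\|\mathcal I(\mathbf a,\mathbf b)\|_{\dot X^s}\lesssim_s\|\mathbf a\|_{\dot X^{s_c}}\|\mathbf b\|_{\dot X^s}+\|\mathbf a\|_{\dot X^s}\|\mathbf b\|_{\dot X^{s_c}} .
\]
\end{prop}
\begin{proof}
First let $T<\infty$. By Proposition \ref{facts} (iv), it suffices to pair each component of $\mathcal F(\mathbf a,\mathbf b)$ with a finite sum $\sum_Nz_N$. Here $z_N$ has frequency $N$, is supported in $I$, and $\sum N^{-2s}\|z_N\|_{V^2}^2\le1$, the norm being adapted to that component.

After conjugation and integration by parts, each pairing is a finite sum of forms $\T(u_1,u_2,\p u_3)$. The three entries have the dispersions of $u,\overline v,\overline w$, namely $\sigma_1,\sigma_2,\sigma_3$. Up to conjugation, one is a component of the test function, and the other two are components $a,b$ of $\ee_I\mathbf a$, $\ee_I\mathbf b$. Decompose dyadically. The two largest frequencies are comparable, and we sum over the smallest one by Corollary \ref{key}.

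If $a$ has the smallest frequency, the contribution is
\[
\lesssim\|\mathbf a\|_{\dot X^{s_c}}\sum_{N\sim N'}\|P_Nb\|_{V^2}\|z_{N'}\|_{V^2}\lesssim\|\mathbf a\|_{\dot X^{s_c}}\|\mathbf b\|_{\dot X^s}.
\]
The case of $b$ is symmetric. If the test function has the smallest frequency, we use $s+s_c\ge0$ and obtain the bound
\[
\sum_{N\sim N'}N^{s+s_c}\|P_Na\|_{V^2}\|P_{N'}b\|_{V^2}\lesssim\|\mathbf a\|_{\dot X^{s_c}}\|\mathbf b\|_{\dot X^s}.
\]

To pass to $T=\infty$, fix $N$ and a component $F$ of $P_N\mathcal F(\mathbf a,\mathbf b)$. We claim that
\[
\sup_{\|z\|_{V^2}\le1}\Big|\int_{T}^{T'}\!\!\int F\overline z\,dxdt\Big|\to0\qquad(T,T'\to\infty).
\]
Otherwise there is $c>0$ such that, for every $n$, we can find $n$ test functions of norm $O(1)$ on disjoint intervals, each contributing at least $c$. Their sum has $V^2$ norm $O(n^{1/2})$ and contributes at least $cn$. This contradicts the uniform bound just proved. So the Duhamel integrals of $\ee_{[0,T)}F$ converge in $U^2_\sigma$, and the estimate holds for $T=\infty$.
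\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Take $s=s_c$ in Proposition \ref{duh}. For small $r$, the map $\uu\mapsto S(t)\uu_0+\mathcal I(\uu,\uu)$ is a contraction on a ball of radius $Cr$ in $\dot X^{s_c}([0,\infty))$. The Lipschitz bound follows from the same estimate.

(ii) Use Proposition \ref{duh} with the indices $0$ and $s$. The Picard iterates $\uu^n$ and their differences $\mathbf d^n=\uu^n-\uu^{n-1}$ satisfy
\begin{align*}
\|\uu^{n+1}\|_{X^s}&\le C\|\uu_0\|_{H^s}+C_sr\|\uu^n\|_{X^s},\\
\|\mathbf d^{n+1}\|_{X^s}&\le C_sr\|\mathbf d^n\|_{X^s}+C_s\big(\|\uu^n\|_{X^s}+\|\uu^{n-1}\|_{X^s}\big)\|\mathbf d^n\|_{\dot X^{s_c}} .
\end{align*}
For $r\le r(s)$ they therefore converge in $X^s$. The second inequality, applied to two solutions and with the difference of their data added, gives the Lipschitz bound.

(iii) Let $\mathbf a=S(t)\uu_0$. We claim that the norm of $\mathcal I(\mathbf a,\cdot)$ on $\dot X^{s_c}([0,T))$ tends to zero with $T$. By Proposition \ref{duh} and density, we may assume that $\widehat{\uu_0}$ is supported in $K^{-1}\le|\xi|\le K$. Split $\mathbf b$ at a frequency $K'\gg K$. For the low part, $\dot H^{s_c}\subset L^d$ and Bernstein's inequality bound the nonlinearity in $L^1_t\dot H^{s_c}$ by $C(\uu_0,K')T\|\mathbf b\|_{\dot X^{s_c}}$.

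For the part of frequency $N\ge K'$, the factor $a$, a component of $\ee_I\mathbf a$, has the smallest frequency. In the case covered by Proposition \ref{HHL}, we gain $(K/K')^{1/8}$. In the other cases we repeat the proof of Lemma \ref{highmod} with $L\sim N^2$. Since $Q_{<L}$ acts on $a$ by replacing $\ee_I$ with $k_L*\ee_I$,
\[
\|a\|_{L^4_tL^{2d}_x}+\|Q_{<L}a\|_{L^4_tL^{2d}_x}\lesssim_{\uu_0}T^{1/4},\qquad\|Q_{\ge L}a\|_{L^1_tL^\infty_x}\lesssim_{\uu_0}L^{-1}.
\]
In the term containing $Q_{\ge L}a$, put the other two factors in $L^\infty_tL^2_x$. Including the derivative, we obtain the factor $C(\uu_0)(T^{1/4}+1/K')$. The claim follows by choosing first $K'$ and then $T$.

For data $\uu_0'$ near $\uu_0$, the difference $\mathbf z=\uu-\mathbf a$ must solve
\[
\mathbf z=S(t)(\uu_0'-\uu_0)+\mathcal I(\mathbf a,\mathbf a)+2\mathcal I(\mathbf a,\mathbf z)+\mathcal I(\mathbf z,\mathbf z).
\]
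By the claim, for small $T$ the right-hand side is a contraction on a small ball.
\end{proof}

\begin{proof}[Proof of Corollary \ref{scat}]
Each $S(-t)P_N\uu(t)$ converges in $L^2$ by Proposition \ref{facts} (i). The series $\sum_NN^{2s_c}\sup_t\|P_N\uu(t)\|_{L^2}^2$ is finite. Dominated convergence gives the limit in $\dot H^{s_c}$, and likewise in $H^s$.
\end{proof}

\section{Failure of uniform continuity}\label{sec:neg}
In every case of Theorem \ref{neg} we have $\theta\le0$. The equation $\alpha(k+1)^2=\beta k^2+\gamma$ has discriminant $-4\theta$, and it is linear and solvable if $\alpha=\beta$. So it has a real root $k$. We take $k=0$ if $\alpha=\gamma$, and otherwise $k=-1$ if $\beta+\gamma=0$. Put
\[
(k_1,k_2,k_3)=(k+1,k,1),\qquad(\lambda_1,\lambda_2,\lambda_3)=(\alpha,\beta,\gamma).
\]
The phases $\Phi_j=Nk_jx_1-\lambda_jN^2k_j^2t$ satisfy $\Phi_1=\Phi_2+\Phi_3$. If $\theta=0$, then $k=\alpha/(\beta-\alpha)$, and $\lambda_jk_j=\gamma$ for all $j$.

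Let $N\ge1$, $\Lambda\ge1$ and $T\ge N^{-2}$. Put $\ell=\Lambda T^{1/2}$. Put $\ell_1=\ell$ if $\theta=0$, and $\ell_1=\Lambda NT$ if $\theta<0$. In the variables
\[
\tau=t/T,\qquad y=\big((x_1-2\gamma Nt)/\ell_1,\ x_2/\ell,\dots,x_d/\ell\big),
\]
we look for solutions of the form
\[
u=a_1e^{i\Phi_1}U(\tau,y)e_1,\qquad v=a_2e^{i\Phi_2}V(\tau,y)e_1,\qquad w=-ia_3e^{i\Phi_3}W(\tau,y).
\]
Here $a_j>0$, $U$ and $V$ are scalar, and $W$ is $\C^d$-valued. With $\widetilde\nabla=(\ell_1^{-1}\p_{y_1},\ell^{-1}\p_{y_2},\dots,\ell^{-1}\p_{y_d})$, the system becomes
\begin{equation}\label{env}
\begin{cases}
(i\p_\tau+\mathcal L_1)U=-\nu_1(\D\cdot W)V,\\
(i\p_\tau+\mathcal L_2)V=-\nu_2\overline{(\D\cdot W)}\,U,\\
(i\p_\tau+\mathcal L_3)W=-\nu_3\D(U\overline V),
\end{cases}
\end{equation}
where
\begin{gather*}
\nu_j=TNa_1a_2a_3/a_j^2,\qquad\D=e_1-iN^{-1}\widetilde\nabla,\\
\mathcal L_j=T\big(2iN\ell_1^{-1}(\lambda_jk_j-\gamma)\p_{y_1}+\lambda_j\widetilde\nabla\cdot\widetilde\nabla\big).
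\end{gather*}
The symbol of $\mathcal L_j$ is real and $O(\Lambda^{-1}\langle\eta\rangle^2)$. The symbol of $\D-e_1$ is $O(\Lambda^{-1}|\eta|)$. The \emph{limit system} is \eqref{env} with $\mathcal L_j=0$, $\D=e_1$ and given constants $\nu_j^0$ in place of $\nu_j$. It is an ordinary differential equation for each $y$.

\begin{lemm}\label{approx}
Let $Z^0=(U^0,V^0,W^0)$ solve the limit system on $[0,\tau_0]$. Assume that
\[
\Psi(\eta):=\langle\eta\rangle^2e^{|\eta|}\sup_\tau|\widehat{Z^0}(\tau,\eta)|\in L^1\cap L^2 .
\]
Suppose that $\Lambda\to\infty$ and $\nu_j\to\nu_j^0$. Then eventually \eqref{env} has a solution $Z$ on $[0,\tau_0]$ with $Z(0)=Z^0(0)$, and $Z-Z^0\to0$ in $C([0,\tau_0];H^m)$ for every $m$.
\end{lemm}
\begin{proof}
Put $R(\tau)=1-\tau/(2\tau_0)$. For a constant $B\ge1$, we solve for $Y=Z-Z^0$ in the norm
\[
\|Y\|=\Big\|\sup_\tau e^{-B\tau+R(\tau)|\eta|}|\widehat Y(\tau,\eta)|\Big\|_{L^1_\eta\cap L^2_\eta}.
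\]
For $\eta=\eta'+\eta''$ and $R\ge1/2$ we have
\[
e^{R|\eta|}\le e^{R|\eta'|+R|\eta''|},\qquad|\eta'|e^{R|\eta|}\le(|\eta|+1)e^{R|\eta'|+R|\eta''|}.
\]
The second inequality follows from $|\eta'|\le|\eta|+(|\eta'|+|\eta''|-|\eta|)$. Thus each weighted quadratic term is bounded by $C(1+\Lambda^{-1}|\eta|)$ times a convolution of the weighted factors. The propagators are unimodular multipliers. Integration in $\tau$ against the decreasing weight gains the factor $(B+|\eta|/(2\tau_0))^{-1}$.

By Young's inequality, the Duhamel map for $Y$ consists of
\begin{itemize}
\item a source term of norm $o(1)$;
\item a linear term of operator norm at most $C(B^{-1}+\tau_0\Lambda^{-1})\|\Psi\|_{L^1}$;
\item a bilinear term of norm at most $C(B,\tau_0)$.
\end{itemize}
Fix $B$ large. For large $\Lambda$ the map is a contraction on a ball of radius $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
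Let $\varphi(y)=e^{-|y|^2}$. All limit solutions below are power series $\sum_{m\ge1}c_m(\tau)\varphi^m$ with $|c_m(\tau)|\le C^m/(m-1)!$ on bounded intervals. They satisfy the hypothesis of Lemma \ref{approx}, since the weighted $L^1\cap L^2$ norm of $\widehat{\varphi^m}$ is at most $C^m$.

Put $J=(\ell_1\ell^{d-1})^{1/2}$. As $N\geq1$ and $N\ell_1\ge N\ell\ge1$,
\begin{equation}\label{norms}
\|e^{i\Phi_j}F\|_{H^s_x}\lesssim N^sJ\|F\|_{H^s_y},\qquad\|e^{i\Phi_3}F\|_{\dot H^s_x}=N^sJ\,\big\||\D|^sF\big\|_{L^2_y}.
\end{equation}
The last norm in $y$ tends to $\|F\|_{L^2}$ as $\Lambda\to\infty$. Let $r_0$ be a small multiple of $r$.

\emph{Cases {\rm(b)}, {\rm(c)} and part {\rm(ii)}.} Take $a_1=a_2=a_3=(TN)^{-1}$, so that $\nu_j=1$. Then
\[
a_jN^sJ=\begin{cases}\Lambda^{d/2}N^{s-1}T^{d/4-1}&\text{if }\theta=0,\\ \Lambda^{d/2}N^{s-1/2}T^{(d-3)/4}&\text{if }\theta<0.\end{cases}
\]
Define $\Lambda$ by $a_jN^sJ=r_0$. In cases (b) and (c), take $T=1/\log N$ and let $N\to\infty$. In part (ii), take $N=1$ and let $T\to\infty$. In both situations $\Lambda\to\infty$.

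The limit system has the solution
\[
U=\varphi e^{2i\varphi\tau},\qquad V=\sqrt2\,\varphi e^{i\varphi\tau},\qquad W=\sqrt2\,\varphi e^{i\varphi\tau}e_1 .
\]
A second solution is obtained by replacing $\varphi$ with $(1+1/n)\varphi$. At $\tau=n$, their $W$-components differ in modulus by $\sqrt2\,\varphi\,|(1+1/n)e^{i\varphi}-1|$. For large $n$, the $L^2$ norm of this function is bounded below.

Apply Lemma \ref{approx} with $\tau_0=n$ to both solutions. By \eqref{norms}, the resulting solutions of \eqref{sys} have data of $H^s$ norm $O(r_0)$, which differ by $O(r_0/n)$. At time $t_n=nT$ they differ by at least $cr_0$ in $\dot H^s$. In cases (b) and (c), we choose $N$ so large that also $t_n\le1/n$.

\emph{Case {\rm(a)}.} Here $\theta<0$, so $s=0$ is covered by (c). Let $s>0$ and $s'=\frac12\min\{s,\frac12\}$. Let $j_0\in\{1,2\}$ be the index with $k_{j_0}=0$. Take $T=1/\log N$ and $a_{j_0}=(TN)^{-1}$, and define $\Lambda$ by $a_{j_0}J=N^{-s'}$. Then $\Lambda$ grows at least like a positive power of $N$, so $\ell\ge1$ for large $N$. Let the other two amplitudes equal $r_0N^{-s}J^{-1}$. Then $\nu_j=1$ for $j\ne j_0$, and $\nu_{j_0}=r_0^2N^{2(s'-s)}\to0$.

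The limit system has the solution
\begin{align*}
&V=\varphi,\quad U=\varphi\cos(\varphi\tau),\quad W=i\varphi\sin(\varphi\tau)e_1&&\text{if }j_0=2,\\
&U=\varphi,\quad V=\varphi\cosh(\varphi\tau),\quad W=i\varphi\sinh(\varphi\tau)e_1&&\text{if }j_0=1.
\end{align*}
Lemma \ref{approx} with $\tau_0=1$ and \eqref{norms} give a solution of \eqref{sys} with data of $H^s$ norm $O(r_0)$, and with $\|w(T)\|_{\dot H^s}\ge cr_0$. Since $k_{j_0}=0$ and $\ell\ge1$, the $j_0$-th component of its data has $H^s$ norm $O(a_{j_0}J)=O(N^{-s'})$.

Deleting this component leaves data with a single nonzero component. The corresponding free wave solves \eqref{sys} and has $w\equiv0$. As $N\to\infty$, these two solutions have the required properties.
\end{proof}

\end{document}
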